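\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\shbm}{\textup{SH$b$M}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\lmax}{\ell_{\max}}

\title{Stable Hypergraph Matching in Strongly Unimodular Hypergraphs:\\ Algorithms and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every unimodular hypergraph admits a stable $b$-matching by Scarf's Lemma, but finding one was recently shown to be $\PPAD$-complete. We identify the structure responsible for this hardness: an odd cycle with exactly one chord.

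We first give a polynomial-time algorithm for \textsc{Stable Hypergraph $b$-Matching} (\shbm) in hypergraphs without odd cycles. It allows arbitrary capacities, coalitions of any size, and any number of alternative contracts per coalition. We then extend the method to strongly unimodular hypergraphs, in which every odd cycle has at least two chords. There it takes polynomial time when hyperedges have bounded size, and quasi-polynomial time in general.

Conversely, consider any class of unimodular hypergraphs that contains the bipartite graphs and is closed under deletion, duplication and 2-sums. If even one member is not strongly unimodular, then \shbm\ is $\PPAD$-complete on the class, already with hyperedges of size at most four. For bounded hyperedge size, this classifies every such class as polynomial or $\PPAD$-complete.
\end{abstract}

\section{Introduction}

In a two-sided market, a stable matching exists and can be found efficiently~\cite{GS}. When a contract may involve more than two agents, the market becomes a hypergraph, and these two guarantees separate. Existence survives whenever the incidence matrix is totally unimodular, thanks to Scarf's Lemma~\cite{Scarf,AF,BF}. That argument does not supply an efficient algorithm.

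Bir\'o, Cs\'aji and Schlotter~\cite{BCS} asked how much of the unimodular case is tractable. They solved \shbm\ for laminar hypergraphs and for subpath hypergraphs with small hyperedges, and called for new algorithmic techniques. Cs\'aji~\cite{Csaji} has since proved that the general unimodular case is $\PPAD$-complete. With capacities, this holds even for network hypergraphs. It remains to explain what separates the easy markets from the hard ones.

Our answer is \emph{strong unimodularity}, a property studied in the 1980s~\cite{CHI,CR}. A totally unimodular matrix has it if the matrix stays totally unimodular when any one entry is set to zero. For a hypergraph, this means that every odd cycle has at least two chords.

\subsection{Our Contribution}

We start with the direct analogue of bipartite graphs, namely hypergraphs with no odd cycle. For these we solve \shbm\ in polynomial time, even if every hyperedge is then replaced by many parallel contracts (Theorem~\ref{thm:odd}). As an example, suppose that every employee of a firm belongs to one department and one product line. Each of these units has a list of projects that need all of its members, and employees rank projects and have workload limits. The underlying hypergraph has no odd cycle. In general it is not a network hypergraph, so the algorithm of~\cite{CK} does not apply even with unit capacities.

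Next we treat all strongly unimodular hypergraphs. This class contains bipartite graphs, laminar hypergraphs and the transposes of both. For an instance with $n$ vertices, $m$ hyperedges and largest hyperedge size $\lmax$, we give one algorithm with running time $(n+m)^{O(\log(n+m))}$ and another with running time $(n+m)^{O(\lmax)}$ (Theorems~\ref{thm:qp} and~\ref{thm:xp}).

Finally, we show that this class cannot be enlarged. The \emph{2-sum} of a hypergraph with a hyperedge $f$ and a disjoint hypergraph with a vertex $w$ is formed by deleting $f$ and substituting the vertices of $f$ for $w$ in every hyperedge that contains $w$. In market terms, one agent is replaced by a committee whose members have other commitments. Call a class \emph{closed} if it contains all bipartite graphs and is closed under 2-sums, deleting vertices or hyperedges, and duplicating hyperedges. The unimodular hypergraphs form a closed class, and so do the strongly unimodular ones.

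\begin{theorem}[Dichotomy]\label{thm:main}
Let $\CC$ be a closed class of unimodular hypergraphs.
\begin{itemize}
\item[(i)] If every member of $\CC$ is strongly unimodular, then \shbm\ on $\CC$ is solvable in quasi-polynomial time, and in polynomial time for every fixed $\lmax$.
\item[(ii)] Otherwise \shbm\ on $\CC$ is $\PPAD$-complete, even if $\lmax\le4$ and all capacities are at most $64$.
\end{itemize}
\end{theorem}

Our algorithms turn stability into a system of equations between the values of hyperedges and the loads of vertices. This system is not monotone. However, it splits into pieces that are monotone after a change of signs. On pieces made of vertices, iterating the equations is a contraction in the $1$-norm. On pieces made of hyperedges, it is a contraction in the maximum norm. The key point is that solving a piece of either kind produces exactly the behaviour that a piece of the other kind requires from its neighbours. Table~\ref{tab} lists the results.

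\begin{table}[t]\centering
\begin{tabular}{lll}
\toprule
 & \textbf{Stable matching} & \textbf{Stable $b$-matching}\\
\midrule
Laminar & \textbf P \cite{CFHS} & \textbf P \cite{BCS}\\
Network & \textbf P \cite{CK} & \textbf{PPADc} \cite{Csaji}\\
Unimodular & \textbf{PPADc} \cite{Csaji} & \textbf{PPADc} \cite{Csaji}\\
\midrule
No odd cycle, with parallel contracts & \textbf P [T\ref{thm:odd}] & \textbf P [T\ref{thm:odd}]\\
Strongly unimodular & \textbf{QP}, \textbf{XP} [T\ref{thm:qp}, T\ref{thm:xp}] & \textbf{QP}, \textbf{XP} [T\ref{thm:qp}, T\ref{thm:xp}]\\
Closed, unimodular, not strongly so & --- & \textbf{PPADc} [T\ref{thm:hard}]\\
\bottomrule
\end{tabular}
\caption{Earlier results (top) and new results (bottom). \textbf{QP} is quasi-polynomial time, \textbf{XP} refers to the parameter $\lmax$, and \textbf{PPADc} is $\PPAD$-completeness.}\label{tab}
\end{table}

\subsection{Related Work}

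Fractional stable hypergraph matchings are $\PPAD$-hard to find~\cite{KPRST}, but can be found efficiently when all vertices have degree at most two~\cite{IK}. For unit capacities, there are polynomial algorithms for arborescence hypergraphs~\cite{CFHS} and network hypergraphs~\cite{CK}, and for kernels in several classes of perfect graphs~\cite{PIM}.

The structural tools we use are classical. Totally unimodular matrices without odd cycles were decomposed along two-edge cuts by Yannakakis~\cite{Yan}, and Lemma~\ref{lem:bags} is a version of that decomposition. Conforti and Rao~\cite{CR} decomposed strongly unimodular matrices. See~\cite{CCV} for a survey.

Our iteration on vertices is a price adjustment under gross substitutes, in the spirit of Kelso and Crawford~\cite{KC}. The comparison arguments for both iterations follow standard ideas on M-functions and order-preserving maps~\cite{Rhein,CT}. We extend tabulated functions by McShane's formula~\cite{McShane}.

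Our hardness proof reduces from \textsc{Pure-Circuit}~\cite{DFHM}. From Cs\'aji~\cite{Csaji} it borrows the idea of encoding a value by a group of rejected students. The new ingredient there is a gadget that can be built from any odd cycle with a single chord.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation and reduces \shbm\ to solving equations approximately. Section~\ref{sec:odd} handles hypergraphs without odd cycles, and Section~\ref{sec:su} handles strongly unimodular ones. Section~\ref{sec:hard} proves hardness, and Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Terminology}

\noindent{\bf Hypergraphs.}
A hypergraph $\HH=(V,\EE)$ has $n$ vertices, $m$ nonempty hyperedges and incidence matrix $A$. Hyperedges may be \emph{parallel}, that is, have the same vertex set. The \emph{simplification} of $\HH$ keeps one hyperedge from each parallel class. We call $\HH$ \emph{unimodular} if $A$ is totally unimodular.

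The \emph{incidence graph} is the bipartite graph on $V\cup\EE$ that joins $v$ to $e$ whenever $v\in e$. We call its vertices \emph{nodes} and its edges \emph{incidences}. Cycles, chords and connectivity always refer to this graph. Components can be treated separately, so we assume connectivity.

\medskip\noindent{\bf Hypergraph classes.}
A cycle is \emph{odd} if it passes through an odd number of hyperedges, so that its length is $2$ modulo $4$. A unimodular hypergraph has no chordless odd cycle, because such a cycle gives a subdeterminant $\pm2$.

\begin{definition}
A hypergraph is \emph{strongly unimodular} if each of its odd cycles has at least two chords.
\end{definition}

This property is inherited by induced subgraphs of the incidence graph.

A nonempty proper set $W$ of nodes is a \emph{part} if the incidences leaving it form a complete bipartite graph. Their ends inside $W$ form its \emph{border} $\partial W$, and their other ends form $N(W)$. We call $W$ a \emph{vertex part} if $\partial W\subseteq V$, and an \emph{edge part} if $\partial W\subseteq\EE$. Every single node is a part. A \emph{1-join} is a partition of the nodes into two parts with at least two nodes each. If a 1-join exists, one can be found in polynomial time~\cite{Cun}.

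\begin{theorem}[Conforti and Rao~\cite{CR}; see also~\cite{CHI,CCV}]\label{thm:CR}
A strongly unimodular hypergraph is unimodular. If it is connected and contains an odd cycle, then it has a 1-join.
\end{theorem}

\subsection{Stable Hypergraph Matching}

Each vertex $v$ has a capacity $b(v)\in\mathbb Z_+$ and a strict order $\succ_v$ on the hyperedges containing it. A \emph{$b$-matching} is a set $M\subseteq\EE$ in which each $v$ lies in at most $b(v)$ hyperedges. The vertex $v$ is \emph{saturated} if equality holds.

\begin{definition}
A hyperedge $e\notin M$ is \emph{dominated} at $v\in e$ if $v$ is saturated and prefers each of its hyperedges in $M$ to $e$. A $b$-matching is \emph{stable} if every hyperedge outside it is dominated at some vertex.
\end{definition}

The problem \shbm\ asks for a stable $b$-matching. For unimodular hypergraphs it lies in $\PPAD$~\cite{KPRST,Csaji}.

\subsection{Demand Systems}

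A \emph{demand system} assigns to each hyperedge $e$ a function $D_e:\mathbb R^e\to\mathbb R$ that is nonincreasing in every coordinate. A number $\lambda_e$ bounds both $|D_e|$ and the Lipschitz constant of $D_e$ in the maximum norm. We write $\lambda(F)=\sum_{e\in F}\lambda_e$. Throughout, $K\ge2$ is an integer bounding both $\lambda(\EE)$ and the number of nodes.

An \emph{equilibrium} consists of \emph{values} $x_e$ and \emph{loads} $y_v$ such that
\begin{equation}\label{eq:eq}
y_v=\sum_{e\ni v}x_e\quad(v\in V),\qquad x_e=D_e\big((y_v)_{v\in e}\big)\quad(e\in\EE).
\end{equation}
In a \emph{$\gamma$-equilibrium}, each equation holds with error at most $\gamma$.

\begin{lemma}\label{lem:round}
For an instance of \shbm\ on a unimodular hypergraph, we can construct a demand system on its simplification with $K=\poly(n,m)$. The demands can be evaluated in polynomial time, and any $K^{-3}$-equilibrium yields a stable $b$-matching in polynomial time.
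\end{lemma}

\begin{proof}
Let $r_v(e)\in\{1,\dots,m\}$ be the rank of $e$ at $v$, with better hyperedges having larger ranks. Put $Q=n(m+1)+1$, and let $[t]$ denote $t$ truncated to the interval $[0,1]$. Define
\[
D_e(y)=\min_{v\in e}\,[\,r_v(e)-p_v\,],\qquad\text{where }p_v=Q\,(y_v-b(v)).
\]
We may take $\lambda_e=Q$ and $K=Qm$. On the simplification, we add up the demands within each parallel class.

Take the loads $y$ of a $K^{-3}$-equilibrium, and set $x_e=D_e(y)$ for every original hyperedge. Then $\|y-Ax\|_\infty\le(K+1)K^{-3}\le1/Q$. Let $T=\{v:p_v>0\}$. Every $v\in T$ has $(Ax)_v\ge b(v)-1/Q$. If $(Ax)_v>0$, then $p_v<m$. Hence every vertex satisfies $(Ax)_v\le b(v)+(m+1)/Q$.

By total unimodularity, $x$ is the mean of a random integral vector $\xi$ with $\lfloor x\rfloor\le\xi\le\lceil x\rceil$ and $\lfloor Ax\rfloor\le A\xi\le\lceil Ax\rceil$. Consider the requirement that $(A\xi)_v\le b(v)$, with equality if $v\in T$. For each $v$ it fails with probability at most $(m+1)/Q<1/n$. So the system
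\[
\lfloor x\rfloor\le\xi\le\lceil x\rceil,\qquad A\xi\le b,\qquad (A\xi)_v=b(v)\quad(v\in T)
\]
is feasible. Linear programming finds an integral solution, which defines a $b$-matching $M$.

Let $e\notin M$. Then $x_e<1$, so some $v\in e$ has $p_v>r_v(e)-1\ge0$. This vertex lies in $T$ and is therefore saturated. Every $f\in M$ containing $v$ has $x_f>0$, so $r_v(f)>p_v>r_v(e)-1$. As $f\ne e$, this means $f\succ_v e$. Thus $e$ is dominated at $v$.
\end{proof}

\section{\shbm\ for Hypergraphs without Odd Cycles}\label{sec:odd}

\begin{theorem}\label{thm:odd}
\shbm\ can be solved in polynomial time if the simplification of the hypergraph has no odd cycle.
\end{theorem}

\subsection{Decomposition into Bags}

Given signs $\sigma:V\cup\EE\to\{+1,-1\}$, the \emph{sign of an incidence} $ve$ is $\sigma(v)\sigma(e)$.

\begin{lemma}\label{lem:bags}
If $\HH$ has no odd cycle, we can find in polynomial time signs $\sigma$, a partition of the nodes into \emph{bags}, and a tree on the bags such that
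\begin{itemize}
\item[(i)] each bag is a subset of $V$ or a subset of $\EE$;
\item[(ii)] every incidence joins two adjacent bags;
\item[(iii)] between two bags there is at most one incidence of each sign.
\end{itemize}
\end{lemma}

\begin{proof}
A set of incidences in which every node has even degree splits into cycles, so its size is divisible by $4$. Three odd numbers cannot have all their pairwise sums divisible by $4$. Hence no vertex is joined to a hyperedge by three paths that share no incidence.

Call two nodes equivalent if they cannot be separated by deleting at most two incidences. By Menger's theorem, each class lies in $V$ or in $\EE$. Contracting the classes gives a bipartite multigraph in which any two nodes are separated by at most two edges. Its blocks are therefore single edges and even cycles, possibly of length two.

Choose one class as the root bag. List the classes of each block in order as $Z_0,Z_1,\dots,Z_k$, where $Z_0$ is nearest to the root. Then $k$ is odd. Make $Z_1\cup Z_3\cup\dots\cup Z_k$ a bag whose parent is the bag containing $Z_0$, and make $Z_2,Z_4,\dots,Z_{k-1}$ children of this new bag. Now (i) and (ii) hold, and at most two incidences join a bag to its parent.

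The nodes in the subtree of any bag induce a connected graph. Indeed, their classes are connected in the contracted multigraph, and deleting the at most two incidences that leave the subtree separates no equivalent nodes.

We define $\sigma$ from the leaves upwards, keeping the following invariant. Any two nodes $c,c'$ of a bag are joined within its subtree by a trail $P$ with $\sigma(c)\sigma(c')=(-1)^{|P|/2}$.

Let $X$ be the next bag. For each child attached by two incidences $rc$ and $r'c'$, where $r,r'\in X$, extend the child's trail $P$ by these incidences to a trail $P'$ from $r$ to $r'$. Record it as an edge $rr'$ of an auxiliary multigraph on $X$. This multigraph is connected, because the subtree of $X$ is. The trails $P'$ share no incidence, so their total length along any cycle of the multigraph is divisible by $4$. We can therefore choose $\sigma$ on $X$ with $\sigma(r)\sigma(r')=(-1)^{|P'|/2}$ on every recorded edge. Concatenating trails gives the invariant for $X$. Since $|P'|=|P|+2$, the incidences $rc$ and $r'c'$ have opposite signs, which proves (iii).
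\end{proof}

Properties (i)--(iii) do not mention the root, so we may re-root the tree at any bag.

\subsection{Modules}

We now use the signed variables $z_v=\sigma(v)y_v$ and $z_e=\sigma(e)x_e$. Along an incidence $uw$ of sign $i$, we say that $u$ \emph{receives} $i\,z_w$. The equations~\eqref{eq:eq} then read as follows.
\begin{itemize}
\item For a vertex $v$, the variable $z_v$ is the sum of the numbers that $v$ receives.
\item For a hyperedge $e$, we have $z_e=g_e(q)$, where $q$ is the vector that $e$ receives and $g_e(q)=\sigma(e)D_e(\sigma(e)q)$. Like $D_e$, the function $g_e$ is nonincreasing.
\end{itemize}

Let $X$ be a non-root bag. If $X$ has an incidence of sign $i\in\{+,-\}$ to its parent, denote it by $c_ir_i$ with $c_i\in X$. The corresponding \emph{input} of $X$ is $a_i=z_{r_i}$. Its \emph{output} is $o_i=i\,z_{c_i}$, the number received by $r_i$. Terms that refer to an absent incidence are omitted, and the root has no inputs.

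\begin{definition}
A map from the inputs to the outputs is
\begin{itemize}
\item a \emph{vertex module} if each $o_i$ is $1$-Lipschitz in each input, is nonincreasing in the input $a_j$ with $j\ne i$, and does not decrease when all inputs are raised by the same amount;
\item an \emph{edge module} if each $o_i$ is $K$-Lipschitz in each input and nondecreasing in the input $a_j$ with $j\ne i$, and the sum of the outputs is nonincreasing in each input.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:module}
Let $X$ be a bag. Replace each of its children by an arbitrary module: an edge module if $X\subseteq V$, and a vertex module if $X\subseteq\EE$.
\begin{itemize}
\item[(a)] For all inputs, the equations of the nodes in $X$ have a unique solution $z\in\mathbb R^X$.
\item[(b)] Suppose that $X\subseteq\EE$, and that the demand of one node $c\in X$ is changed so that $g_c$ falls pointwise by between $0$ and $\tau$. Then the new solution $z'$ satisfies $0\le z_e-z'_e\le z_c-z'_c\le\tau$ for all $e\in X$.
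\item[(c)] The outputs of $X$ form a vertex module if $X\subseteq V$, and an edge module if $X\subseteq\EE$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the equations as $z=\Phi(z)$. Each $\Phi_u$ is $L$-Lipschitz in the maximum norm, where $L=2K^2$. For both kinds of bags, $\Phi_u$ is nondecreasing in $z_w$ whenever $w\ne u$. Hence the map
\begin{equation}\label{eq:psi}
\Psi(z)=\frac{Lz+\Phi(z)}{L+1}
\end{equation}
preserves the coordinatewise order. Put $\kappa=L/(L+1)$.

If $X\subseteq V$, then $\sum_u\Phi_u$ is nonincreasing in every coordinate. Raising one coordinate by $\tau$ thus raises $\Psi$ by a nonnegative vector with sum at most $\kappa\tau$. So $\Psi$ contracts the $1$-norm by the factor $\kappa$.

If $X\subseteq\EE$, then $\Phi(z+\tau\mathbf1)\le\Phi(z)$ for $\tau\ge0$. This gives $\Psi(z+\tau\mathbf1)\le\Psi(z)+\kappa\tau\mathbf1$, so $\Psi$ contracts the maximum norm by the factor $\kappa$.

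This proves (a). It also shows that replacing $\Phi$ by another such map $\Phi'$ moves the solution by at most $\sup\|\Phi'-\Phi\|$ in the relevant norm, and that the solution does not decrease if $\Phi'\ge\Phi$.

For (b), these facts give $0\le z-z'\le\tau\mathbf1$. Suppose that $d=\max_e(z_e-z'_e)$ is positive and attained at some $e\ne c$. Then
\[
z'_e=\Phi_e(z')\ge\Phi_e(z-d\mathbf1)\ge\Phi_e(z)=z_e,
\]
a contradiction.

For (c), first let $X\subseteq\EE$. Raising $a_+$ by $\tau$ acts like lowering $g_{c_+}$ by at most $K\tau$. By (b), both $z_{c_+}$ and $z_{c_-}$ fall by at most $K\tau$, and $z_{c_+}$ falls at least as much as $z_{c_-}$. So $o_-$ does not decrease, and $o_++o_-$ does not increase. Raising $a_-$ acts like raising $g_{c_-}$, and is symmetric.

Now let $X\subseteq V$. Here $\Phi(z)=F(z)+s$, where $F$ collects the outputs of the children and $s=a_+\mathbf1_{c_+}-a_-\mathbf1_{c_-}$. The solution is nondecreasing and $1$-Lipschitz in each coordinate of $s$. This gives the first two properties of a vertex module.

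For the third, raise all inputs by the same amount, obtaining $s'$ and $z'$. Let $U=\{u:z'_u>z_u\}$. Move from $z$ to $z'$ by first raising the coordinates in $U$ and then lowering the others. In the first stage, $\sum_{u\in X}F_u$ does not increase and no $F_u$ with $u\notin U$ decreases. In the second stage, no $F_u$ with $u\in U$ increases. Therefore
\[
\sum_{u\in U}(z'_u-z_u)\le\sum_{u\in U}(s'_u-s_u).
\]
If $c_-\in U$, then the left side is positive and the right side is not. Hence $z'_{c_-}\le z_{c_-}$. Exchanging the roles of the two solutions gives $z'_{c_+}\ge z_{c_+}$. So neither output decreases.
\end{proof}

Iterating~\eqref{eq:psi} from $z=0$ computes the solution within $2^{-p}$ in $\poly(K,p)$ steps, because the solutions we need are bounded by $\poly(K)$. Since $\Psi$ is a contraction, it suffices to evaluate $\Phi$ within $2^{-p}/\poly(K)$.

\subsection{The Algorithm}

Evaluating the modules recursively would take time exponential in the depth of the tree. We store the vertex modules in tables instead.

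\medskip\noindent{\bf Tables.}
Let $R=3K^2$, and let $1/\delta$ be a positive integer. For $j\ne i$, put $\rho_i(d)=\max\{0,d_i,d_i-d_j\}$; if there is only one input, omit the last entry. Every vertex module satisfies
\begin{equation}\label{eq:rho}
o_i(a+d)\le o_i(a)+\rho_i(d).
\end{equation}
To see this, note that $o_i$ is nondecreasing and $1$-Lipschitz in $a_i$. If $d_j\ge0$, first raise $a_j$ and then change $a_i$. If $d_j<0$, first add $d_j$ to both inputs and then change $a_i$ by $d_i-d_j$.

Suppose that we know numbers $\hat o_i(h)$ within $\delta$ of $o_i(h)$ at all points $h$ of the grid with mesh $\delta$ and coordinates in $[-R,R]$. The \emph{table} of $o$ is the function
\begin{equation}\label{eq:table}
\tilde o_i(a)=\min_h\big(\hat o_i(h)+\rho_i(a-h)\big).
\end{equation}
Each $\rho_i$ has the three properties of a vertex module, and minima preserve them. So the table is exactly a vertex module, whatever the rounding errors are. For inputs in $[-R,R]$ we have $o_i-\delta\le\tilde o_i\le o_i+3\delta$. The lower bound follows from~\eqref{eq:rho}, and the upper bound from taking a nearest grid point.

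\medskip\noindent{\bf Layers.}
A \emph{layer} is a vertex bag together with its children. If the root consists of hyperedges, it forms a layer on its own. The layers partition the nodes, and the one containing the root is the \emph{top layer}.

Suppose that the vertex bags directly below a layer have been replaced by tables. By Lemma~\ref{lem:module}, the layer then has a unique solution for each input. At most two nested iterations approximate it, so this takes polynomial time.

\begin{algorithm}[h]
\caption{Approximate equilibrium without odd cycles}\label{alg:odd}
\begin{algorithmic}[1]
\ForAll{layers other than the top layer, from the leaves upwards}
\State Solve the layer within $\delta$ at every grid input, using the tables below it.
\State Form the table~\eqref{eq:table} of the layer's vertex bag.
\EndFor
\ForAll{layers, from the root downwards}
\State Take the inputs from the variables already fixed in the parent bag.
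\State Solve the layer within $\delta$, using the tables below it, and fix its variables.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:tables}
Algorithm~\ref{alg:odd} uses $\poly(K,1/\delta)$ time and demand evaluations, and it returns a $7K\delta$-equilibrium. Every number that a node receives in the output is within $6\delta$ of what it receives in the exact solution of its layer.
\end{proposition}

\begin{proof}
Each grid has $O(R^2/\delta^2)$ points, which gives the running time. The computed values of hyperedges lie in $[-R,R]$.

Let $z$ be the exact solution of a layer in the downward pass, and let $\hat z$ be the output. Numbers received from within the layer differ by at most $\delta$ between $z$ and $\hat z$. Numbers received from above agree. For a number received from a table below, there are three sources of error:
\begin{itemize}
\item Changing the table's inputs from $z$ to $\hat z$ costs at most $2\delta$.
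\item Replacing the table by the module it was made from costs at most $3\delta$.
\item Solving the lower layer approximately costs at most $\delta$.
\end{itemize}
This proves the bound $6\delta$. So every equation holds with error at most $(6K+1)\delta$. Errors do not accumulate, because both passes solve a layer with the same tables below it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The simplification is unimodular by Theorem~\ref{thm:CR}, and hence so is $\HH$. Apply Proposition~\ref{prop:tables} with $\delta=1/(7K^4)$ to the system of Lemma~\ref{lem:round}.
\end{proof}

\section{\shbm\ for Strongly Unimodular Hypergraphs}\label{sec:su}

We now remove odd cycles by contracting parts. We first show that a part behaves like a single node.

\subsection{Parts and Their Responses}\label{sec:parts}

The rest of the system affects a vertex part $W$ only through the number $t=\sum_{e\in N(W)}x_e$. We call $t$ the \emph{input} of $W$ and $(y_u)_{u\in\partial W}$ its \emph{response}. For an edge part, the input is $q=(y_u)_{u\in N(W)}$ and the response is $\sum_{e\in\partial W}x_e$.

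A response function is \emph{regular} in the following cases.
\begin{itemize}
\item For a vertex part, every coordinate is nondecreasing and $1$-Lipschitz in $t$.
\item For an edge part, it is nonincreasing in $q$, and both its absolute value and its Lipschitz constant in the maximum norm are at most $\lambda(\partial W)$.
\end{itemize}
Single nodes have regular responses.

Suppose that the nodes are partitioned into parts. If two of them are joined by an incidence, their borders are completely joined. Contracting each part gives the \emph{quotient}. It is connected, and isomorphic to the subgraph induced by one border node from each part. In particular, it is strongly unimodular if $\HH$ is.

Regular responses define a demand system on the quotient, with the same bound $K$. The load of a vertex part is its input. The demand of an edge part is its response, evaluated at the responses of the adjacent vertex parts. Suppose that each part has a unique solution for every input, and that we use the true responses. Then the equilibria of the quotient correspond bijectively to those of $\HH$.

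To study a part $W$ with $|W|\ge2$, add to it one node of $N(W)$, called the \emph{marker}. Start from the partition into single nodes. While the quotient has an odd cycle, take a 1-join by Theorem~\ref{thm:CR} and merge the side that avoids the marker. This divides $W$ into at least two \emph{subparts}, each of which is a part of $\HH$. Together with the marker, they have a quotient without odd cycles.

If $W$ is a vertex part, the marker is a hyperedge, and we give it the constant demand $t$. We do not count this constant in $K$. Lemma~\ref{lem:module} uses only Lipschitz constants, and Proposition~\ref{prop:tables} remains valid as long as $|t|\le R$. If $W$ is an edge part, the marker is a vertex whose load is the response. The adjacent demands then depend on the input $q$ instead of this load.

\begin{lemma}\label{lem:marker}
Give the subparts of $W$ arbitrary regular responses. Root the bag tree of the quotient at the marker's bag, and replace the vertex bags directly below the top layer by arbitrary vertex modules. Then the response of $W$ obtained by solving the top layer is regular.
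\end{lemma}

\begin{proof}
By reversing all signs if necessary, we may assume that the marker has sign $+1$.

Let $W$ be a vertex part with marker $f$, and raise $t$ by $\tau$. By Lemma~\ref{lem:module}(b), each variable in the root bag rises by between $0$ and $\tau$, while $z_f$ rises by exactly $\tau$. By the definition of a vertex module, each number received by $f$ then rises by between $0$ and $\tau$. These numbers are the inputs of the subparts adjacent to $f$. Their responses are regular and together form the response of $W$.

Let $W$ be an edge part with marker $w$ and root bag $X$. Raise every coordinate of $q$ by between $0$ and $\tau$. If the incidence $wc$ has sign $i$, then $\sigma(c)=i$, so $i\,g_c$ falls by between $0$ and $\lambda_c\tau$. Apply Lemma~\ref{lem:module}(b) to the bag of $c$. The number that $w$ receives from $c$ falls by at most $\lambda_c\tau$. The other output of that bag rises, by no more than this fall.

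Treating the neighbours of $w$ one at a time, we find that the new right-hand side $\Phi'$ of $X$ satisfies
\[
\Phi'_v\ge\Phi_v\quad(v\ne w),\qquad \Phi'_w\ge\Phi_w-\lambda(\partial W)\tau,\qquad \sum_{v\in X}\Phi'_v\le\sum_{v\in X}\Phi_v.
\]
Neither $\Phi$ nor $\Phi'$ depends on $z_w$. So the order-preserving iteration~\eqref{eq:psi} gives $z'_v\ge z_v$ for all $v\ne w$. Consequently,
\[
z'_w=\Phi'_w(z')\ge\Phi'_w(z)\ge z_w-\lambda(\partial W)\tau,
\qquad
\sum_v z'_v=\sum_v\Phi'_v(z')\le\sum_v\Phi'_v(z)\le\sum_v z_v .
\]
The second chain gives $z'_w\le z_w$. Finally, $|z_w|\le\lambda(\partial W)$, because $z_w$ is the sum of the adjacent demands.
\end{proof}

The same merging procedure, with no marker, partitions all nodes of $\HH$ into parts whose quotient has no odd cycle. Splitting these parts recursively down to single nodes gives a \emph{hierarchy}. It has depth at most $K$, and its quotients have $O(K)$ nodes in total.

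\begin{lemma}\label{lem:exact}
In a demand system on a strongly unimodular hypergraph, every part has a unique solution for every input, and its response is regular. The whole system has a unique equilibrium. Changing all demands pointwise by at most $\tau$ moves it by at most $K^{O(K)}\tau$.
\end{lemma}

\begin{proof}
We use induction on the size of the part. Its subparts have unique solutions and regular responses. Lemma~\ref{lem:module}, applied from the leaves upwards, shows that the quotient has a unique solution. The bags below the top layer give vertex modules that do not depend on the input of the part, so Lemma~\ref{lem:marker} gives regularity. Uniqueness for the whole system follows in the same way.

The equilibrium is thus determined by $O(K)$ steps that define modules and responses, followed by $O(K)$ steps that substitute inputs into them. Each step composes Lipschitz functions or solves one bag. By the perturbation bound in the proof of Lemma~\ref{lem:module}, each step multiplies a uniform error by at most $\poly(K)$.
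\end{proof}

\subsection{A Quasi-Polynomial Algorithm}

\begin{theorem}\label{thm:qp}
\shbm\ on strongly unimodular hypergraphs can be solved in time $(n+m)^{O(\log(n+m))}$.
\end{theorem}

\begin{proof}
We give a recursive procedure that computes the equilibrium of a system with $k$ nodes within $2^{-p}$. Each recursive call is made on a set $S$ of nodes, with the variables outside $S$ fixed. Fixed outside values add constants to the loads in $S$, and we absorb these constants into the arguments of the demands. So the call concerns a strongly unimodular demand system with the same bound $K$. The case $k=1$ is trivial.

Let $k\ge2$, and start from the partition into single nodes. While the quotient has an odd cycle, find a 1-join and merge a side that contains at most $k/2$ original nodes. We end with parts of size at most $k/2$ whose quotient has no odd cycle. By Lemma~\ref{lem:exact}, their true responses define a demand system on the quotient.

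Apply Lemma~\ref{lem:bags} to the quotient. Weight each bag by its number of original nodes, and root the tree at a centroid $X$. Then the subtree of each child of $X$ represents a set $S$ of at most $k/2$ original nodes. By Lemma~\ref{lem:module}, each such subtree acts as a module.

Solve $X$ by the iteration~\eqref{eq:psi}. Each step requires the following evaluations.
\begin{itemize}
\item The response of a part is found by one recursive call on that part.
\item The module of a child is found by one recursive call on its set $S$. If $X$ consists of edge parts, the inputs are constants added to the loads on the adjacent borders in $S$. If $X$ consists of vertex parts, we first compute their responses to the inputs and then fix these as outside loads. In both cases, the outputs are signed sums of inputs and computed values.
\end{itemize}
Once $X$ is solved, one more round of calls recovers all variables in the sets $S$ and in the parts belonging to $X$.

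By Lemma~\ref{lem:exact}, it suffices to request $p+\poly(K)$ bits of precision from the recursive calls. The depth is at most $\log_2K$, since each call at least halves the number of nodes. Starting from $p=O(\log K)$, the precision therefore stays polynomial, and each call makes $\poly(K)$ further calls. We obtain a $K^{-3}$-equilibrium in time $K^{O(\log K)}$. Lemma~\ref{lem:round} completes the proof.
\end{proof}

\subsection{An XP Algorithm}

The input of an edge part has at most $\lmax$ coordinates, because every hyperedge in $\partial W$ contains $N(W)$. This allows us to tabulate responses as well.

\begin{theorem}\label{thm:xp}
\shbm\ on strongly unimodular hypergraphs can be solved in time $(n+m)^{O(\lmax)}$.
\end{theorem}

\begin{proof}
Construct the hierarchy of Section~\ref{sec:parts}. Let $\delta=1/(CK^8)$, where $C$ is a sufficiently large absolute constant.

\medskip\noindent{\bf Upward pass.}
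We construct a regular \emph{response table} for each part $W$. For a single node, we use its true response.

For a larger part, form its quotient from the response tables of its subparts. Root the bag tree at the marker's bag, and run the upward pass of Algorithm~\ref{alg:odd}. This pass does not depend on the input of $W$. Solving the top layer now defines a \emph{provisional response}, which is regular by Lemma~\ref{lem:marker}.

Compute approximations $\hat r(h)$ of the provisional response, within $\delta$, at all grid inputs $h$ with mesh $\delta$ and coordinates in $[-R,R]$. There are $K^{O(\lmax)}$ such inputs. For a vertex part and an edge part, respectively, define the response table by
\[
\tilde r_u(t)=\min_h\big(\hat r_u(h)+\max\{0,t-h\}\big),\qquad
\tilde r(q)=\min_h\Big(\hat r(h)+\lambda(\partial W)\max\big\{0,\max_u(h_u-q_u)\big\}\Big).
\]
Truncate the second function to $[-\lambda(\partial W),\lambda(\partial W)]$. As with~\eqref{eq:table}, these functions are exactly regular. For inputs in $[-R,R]$, they are within $2K\delta$ of the provisional response.

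\medskip\noindent{\bf Downward pass.}
Run Algorithm~\ref{alg:odd} on the quotient of the whole hypergraph, formed from the response tables. Give each vertex part its computed load as input. Give each edge part, as input, the table values of the adjacent vertex parts at their inputs.

For a part with a given input, run the downward pass of Algorithm~\ref{alg:odd} on its quotient, and give inputs to its subparts in the same way. An edge subpart adjacent to the marker also inherits the input $q$. When a single node receives an input, its response becomes its final load or value.

\medskip\noindent{\bf Errors.}
The input of a vertex part differs by at most $K+1$ either from $0$ or from the input of the vertex part directly above it in the hierarchy. So it lies in $[-2K^2,2K^2]$, where the tables are accurate.

Call the difference between a part's table value and its response under the final variables its \emph{discrepancy}. By Proposition~\ref{prop:tables}, the discrepancy of a vertex part exceeds the largest discrepancy of its vertex subparts by at most $O(K\delta)$. It is therefore $O(K^2\delta)$. In particular, the inputs of edge parts are close to final loads, so they too lie in $[-R,R]$.

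For an edge part, use the equations of the marker and its neighbours in the quotient. They show that its discrepancy is at most $O(K^2\delta)$ plus the sum of the discrepancies of its subparts. Hence every discrepancy is $O(K^3\delta)$, and so is the sum of the discrepancies of any disjoint edge parts.

Now compare the input given to a part with its actual input under the final variables. By these bounds and the equations of the quotient, the difference grows by $O(K^3\delta)$ at each level of the hierarchy. For a single node it is thus $O(K^4\delta)$. So all equations~\eqref{eq:eq} hold with error $O(K^5\delta)\le K^{-3}$, and Lemma~\ref{lem:round} applies.
\end{proof}

\section{\shbm\ beyond Strongly Unimodular Hypergraphs}\label{sec:hard}

Theorems~\ref{thm:qp} and~\ref{thm:xp} prove part~(i) of Theorem~\ref{thm:main}. The next theorem is part~(ii).

\begin{theorem}\label{thm:hard}
Let $\CC$ be a closed class of unimodular hypergraphs with a member that is not strongly unimodular. Then \shbm\ on $\CC$ is $\PPAD$-complete, even if $\lmax\le4$ and all capacities are at most $64$.
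\end{theorem}

\begin{proof}
We reduce from \textsc{Pure-Circuit}, which is $\PPAD$-complete~\cite{DFHM}. An instance consists of variables and gates. Each gate involves three distinct variables, and each variable is an output of exactly one gate. A solution gives each variable a value in $\{0,1,\bot\}$, subject to the following rules.
\begin{itemize}
\item A \textsc{nor} gate has two inputs and one output. The output is $1$ if both inputs are $0$, and it is $0$ if some input is $1$.
\item A \textsc{purify} gate has one input and two outputs. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, then both outputs equal it.
\end{itemize}

\noindent{\bf Wires.}
We build a bipartite market of students and colleges, and then replace some colleges by committees. A student is a \emph{resident} of the first college on her preference list and a \emph{visitor} at the others.

Fix a stable $b$-matching $M$. A student \emph{arrives} at a college on her list if she is not admitted to one she prefers. She \emph{leaves} it if she arrives and is not admitted. A \emph{wire} is a student together with a college on her list. It has value $1$ if she leaves this college, and $0$ otherwise. To \emph{feed} the wire into another college, we put that college next on her list. She then arrives there exactly if the wire has value $1$. Each wire is fed into at most one college.

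\medskip\noindent{\bf The committee.}
Some member of $\CC$ has an odd cycle with at most one chord. By unimodularity it has exactly one, say between the vertex $u$ and the hyperedge $f$. Delete all nodes outside this cycle.

The chord splits the cycle into two chordless cycles, and neither of them is odd. Hence $f=\{u,a,a'\}$, and the rest of the hypergraph consists of two paths, one from $a$ to $u$ and one from $a'$ to $u$. Each path has an odd number of hyperedges, all of size two. Replace each of these hyperedges by eight parallel copies, called \emph{links}.

A \emph{committee} is a college with six residents and eight visitors to which we apply the 2-sum with this hypergraph at $f$. The application of a student $s$ becomes the hyperedge $\{s,u,a,a'\}$. The vertex $u$ has capacity $9$, and all other vertices of the committee have capacity $8$. The preferences are
\[
a,a':\ \text{residents}\succ\text{visitors}\succ\text{links},\qquad
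u:\ \text{visitors}\succ\text{links}\succ\text{residents}.
\]
The vertices $a$ and $a'$ rank the students in the same order. Each inner vertex of a path prefers the links on the side away from $u$. All remaining comparisons are arbitrary.

\begin{claim}\label{clm}
If no visitor arrives at a committee, then all six residents leave. If all eight visitors arrive, then no resident leaves, and the six visitors ranked last by $a$ leave.
\end{claim}

\begin{proof}[Proof of Claim]
Let $t$ be the number of admitted students. Consider one path, with vertices $v_0,\dots,v_{2k},u$, where $v_0\in\{a,a'\}$. Let $t_j$ be the number of copies of its $j$th hyperedge in $M$, and put $t_0=t$.

Let $1\le j\le2k$. The eight copies of the $j$th hyperedge are the favourites of $v_j$, so none of them is dominated at $v_j$. Thus either $t_j=8$ or $v_{j-1}$ is saturated. In both cases $t_{j-1}+t_j=8$. It follows that $t_{2k}=t$. Hence $t_{2k+1}\le8-t$, with equality unless some link is dominated at $u$.

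Suppose that no visitor arrives, so that $t\le6$. If no link were dominated at $u$, then $u$ would lie in $t+2(8-t)\ge10$ hyperedges of $M$, which exceeds its capacity. So some link is dominated at $u$. Residents rank below links at $u$, so no resident is admitted.

Suppose that all visitors arrive. No visitor's application is dominated at $u$, since at most seven hyperedges rank above it there. An application can be dominated at $a$ or $a'$ only if $t=8$. If $t<8$, some visitor is not admitted and her application is undominated. Hence $t=8$. Then $u$ lies in no link of $M$ and is unsaturated. Stability now forces the admitted students to be the best eight in the common order of $a$ and $a'$. These are the six residents and the first two visitors.
\end{proof}

\noindent{\bf Copying and negation.}
By Claim~\ref{clm}, a committee turns eight wires with a common value $x\in\{0,1\}$ into six wires with value $x$ and six with value $1-x$.

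Start with $32$ wires of value $x$. Four committees produce $24$ wires of each value. Six further committees turn these into $36$ wires of each value. We can set aside the surplus and repeat with $32$ of the wires of value $x$. So $O(j)$ committees produce $j$ copies and $j$ negations of $x$, for any $j$. We claim nothing about these wires if the initial $32$ disagree.

\medskip\noindent{\bf Gates.}
Each gate is an ordinary college with capacity $64$ and $64$ visitors, all of whom it ranks above its residents. Each variable is represented by the wires of $32$ residents of the gate that outputs it. Its value is $1$ if they all leave, $0$ if none of them leaves, and $\bot$ otherwise. For each variable we produce as many copies and negations as the gates require.

A \textsc{nor} gate has $32$ residents, and is fed $32$ negations of each input. If $j$ visitors arrive, then $\max\{0,j-32\}$ residents leave. When both inputs are $0$, we have $j=64$ and the output is $1$. When some input is $1$, we have $j\le32$ and the output is $0$.

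A \textsc{purify} gate has $64$ residents, and is fed $64$ copies of its input. If $j$ visitors arrive, then the worst $j$ residents leave. The worst $32$ residents represent the first output, and the others represent the second. If $j\ge32$, the first output is $1$. If $j\le32$, the second output is $0$. An input in $\{0,1\}$ gives $j\in\{0,64\}$, and then both outputs equal the input.

So every stable $b$-matching yields a solution of the circuit. The hypergraph has polynomial size, since the committee is fixed. It arises from a bipartite graph by 2-sums with members of $\CC$, so it belongs to $\CC$. It also meets the stated bounds on hyperedge size and capacities.
\end{proof}

\section{Conclusions}\label{sec:concl}

Among closed classes of unimodular hypergraphs, strong unimodularity separates the cases where a stable $b$-matching can be found in quasi-polynomial time from those where the problem is $\PPAD$-complete. The running time is polynomial if the hyperedges have bounded size or the simplification has no odd cycle.

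We have not obtained a polynomial-time algorithm for all strongly unimodular hypergraphs with unbounded hyperedge size. Our algorithms are also numerical, with large exponents, and combinatorial versions would be useful in applications. Finally, our hardness result needs capacities. For unit capacities the boundary lies elsewhere, since network hypergraphs are then tractable~\cite{CK}, and locating it remains open.

\end{document}
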